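\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\D}{\mathcal{D}(\lambda)}
\newcommand{\tl}{\tilde{\lambda}}
\newcommand{\ssh}{\mathcal{O}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sl}{Sl}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Lattice schemes as twisted lattice chains]{Lattices with infinitesimal
structure as Frobenius-twisted lattice chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a field of characteristic $p$, Kreidl attached to each dominant coweight
$\lambda$ of $\Sl_n$ an orbit closure $\D$ in a multigraded Hilbert scheme. He
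proved that $\D$ is an iterated bundle of Grassmannians, that it is universally
homeomorphic to a Demazure resolution of the Schubert variety
$\mathcal{S}(\lambda)$, and that its reduced members are those over the big cell.
We give a short proof of this theorem. We write down the lattice scheme of a
Frobenius-twisted chain of lattices and observe that it is obtained from a vector
bundle by base changes of relative Frobenius morphisms. This observation replaces
the theory of twisted-linear ideals on which the original proof rests.
\end{abstract}
\maketitle

\section{Introduction}

Fix a field $k$ of characteristic $p>0$ and a dominant coweight
$\lambda=(\lambda_1\geq\dots\geq\lambda_n)$ of $\Sl_n$. We assume
$\lambda\neq0$, since otherwise all varieties below are points. Put
\[
\tl_i=\lambda_i-\lambda_n,\qquad N=\tl_1,\qquad
d_m=\#\{i \mid \tl_i\geq m\}\quad(1\leq m\leq N),
\]
and let $\mu_m=(1,\dots,1,0,\dots,0)$ have $d_m$ entries equal to $1$. The
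Schubert variety $\mathcal{S}(\lambda)$ in the affine Grassmannian of $\Sl_n$ is
the closure of its big cell $\mathcal{C}(\lambda)$, which consists of the lattices
with elementary divisors $z^{\lambda_1},\dots,z^{\lambda_n}$. It has a Demazure
resolution $\pi:\Sigma(\mu_1,\dots,\mu_N)\to\mathcal{S}(\lambda)$ by a variety of
lattice chains.

In \cite{kreidl}, Kreidl constructs another compactification of the space of such
lattices. He makes $\Aff^{nN}_k$ a module over the ring scheme of
Frobenius-twisted power series, and grades its coordinate ring
$k[x_{i,j};\,1\leq i\leq n,\ 0\leq j<N]$ by $\deg x_{i,j}=p^j$. Submodule schemes
defined by homogeneous ideals are called \emph{lattice schemes}. The standard one,
$V(\lambda)$, has the ideal
\[
I(\lambda)=\langle x_{i,j} \mid j<\tl_i\rangle,
\]
and $\D$ is the closure of its orbit in the multigraded Hilbert scheme. Our aim is
a simpler proof of his main result.

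\begin{thm}[{\cite[Theorem 1.1]{kreidl}}]\label{thmMain}
\leavevmode
\begin{enumerate}
\item The $k$-variety $\D$ is an iterated bundle of ordinary Grassmannians.
\item There is a universal homeomorphism $\sigma:\D\to\Sigma(\mu_1,\dots,\mu_N)$
over $k$.
\item The lattice scheme given by a $k$-valued point of $\D$ is geometrically
reduced if and only if $\pi\circ\sigma$ sends this point to
$\mathcal{C}(\lambda)$.
\end{enumerate}
\end{thm}

The proof in \cite{kreidl} assumes $k$ perfect, so that `geometrically reduced' is
the same as `reduced'. We allow any $k$. Over an imperfect field the word
`geometrically' cannot be dropped (example \ref{exImperfect}).
\smallskip

The only earlier proof known to us is Kreidl's. It starts from an ideal in $\D$
and extracts lattices from it, so it must first find out what the ideals on the
boundary of the orbit look like. This is done by a theory of `twisted-linear'
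ideals, with theorems on base change, flatness and closedness in the Hilbert
scheme \cite[5.5--5.14]{kreidl}. A degeneration to monomial ideals then controls
their Hilbert functions \cite[6.1]{kreidl}, and a dimension count identifies $\D$
with a tower of Grassmann bundles \cite[6.2--6.5]{kreidl}.

We go from lattices to ideals, and none of these steps is needed. Chains of
lattices with $zF^*L_{m-1}\subset L_m\subset F^*L_{m-1}$, where $F$ is the
Frobenius, visibly form a tower of Grassmann bundles. To such a chain we attach
the scheme
\[
V(L)=\{x \mid w_m(x)\in L_m\text{ for all }m\},\qquad
w_m(x)=\sum_{j<m}x_j^{p^{m-1-j}}z^j .
\]
The one point to prove is that $w_m$ maps the scheme defined by the first $m$
conditions faithfully flatly onto $L_m$ modulo $z^m$ (lemma \ref{lemFlat}), and
this holds because Frobenius is faithfully flat on a vector bundle. Flatness gives
a morphism to the Hilbert scheme. Faithfulness recovers $L$ from $V(L)$, which
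yields both a closed immersion and the criterion for reducedness.
\smallskip

Several ingredients are not new. The inclusions $L_m\subset F^*L_{m-1}$ and the
formula for $\sigma$ occur in the proof of \cite[Theorem 6.4]{kreidl}, and
corollary \ref{corFlat}(2) takes the place of \cite[Lemma 5.5]{kreidl}. The maps
$w_m$ are the classical Witt polynomials, with the coefficients $p^j$ replaced by
$z^j$. Lemma \ref{lemOrbit} is a standard fact about Demazure resolutions; compare
\cite[\S7]{bs}. Frobenius-twisted incidence conditions are familiar from the
unseparated flags of Haboush and Lauritzen \cite{hl}, and twisted models of
Demazure varieties are used in mixed characteristic by Zhu
\cite[Appendix B]{zhu} and by Cass and Louren\c{c}o \cite{cl}. We claim nothing
about the Witt vector analogue of $\D$ studied in \cite{kreidl2}.

From \cite{kreidl} we take only definitions. Apart from textbook material, the
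proof uses the existence of the multigraded Hilbert scheme \cite{hs} and the fact
that a proper monomorphism is a closed immersion \cite[18.12.6]{ega}.
\smallskip

Section \ref{secChains} treats ordinary and twisted lattice chains. In section
\ref{secSeries} we recall the definition of $\D$ and introduce the maps $w_m$.
Section \ref{secFlat} contains the flatness lemma. In section \ref{secGeometry} we
deduce theorem \ref{thmMain}, and we close with two examples.

\section{Demazure varieties and twisted lattice chains}\label{secChains}

Throughout, $R$ is an arbitrary $k$-algebra and $K$ is an arbitrary algebraically
closed extension field of $k$.

\subsection{Lattices}

Put $\Lambda=\Lambda_R=R[z]^n$. By a \emph{lattice} we mean an $R[z]$-submodule
$L\subset\Lambda$ which contains some $z^m\Lambda$ and for which $\Lambda/L$ is
projective over $R$. After $z$-adic completion these are the usual lattices
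contained in $R[[z]]^n$. A lattice is a direct summand of $\Lambda$ as an
$R$-module, so its base changes are again lattices. The exact sequences
\[
0\to\Lambda/L\xrightarrow{z}\Lambda/zL\to\Lambda/z\Lambda\to0,\qquad
0\to L/zL\to\Lambda/zL\to\Lambda/L\to0
\]
show that $L/zL$ is locally free of rank $n$ over $R$.

We write $F$ for the $p$-th power map of $R$, and apply it coefficientwise to
vectors, matrices and polynomials in $z$; thus $F(z)=z$. For an $R$-linear direct
summand $E\subset\Lambda$, let $F^*E\subset\Lambda$ be its base change along $F$,
that is, the $R$-span of $F(E)$. This operation commutes with base change. Over $K$
the map $F$ is a semilinear bijection of $\Lambda$, and $F^*E=F(E)$.

\subsection{Chains and twisted chains}

\begin{defn}\label{defChain}
A \emph{chain} over $R$ is a sequence $L=(L_0,\dots,L_N)$ of lattices such that
$L_0=\Lambda$ and, for $1\leq m\leq N$,
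\[
zL_{m-1}\subset L_m\subset L_{m-1},\qquad
L_{m-1}/L_m\text{ is locally free of rank }d_m .
\]
A \emph{twisted chain} is defined by the same conditions with $F^*L_{m-1}$ in place
of $L_{m-1}$. The functors of chains and of twisted chains are denoted by $\Sigma$
and $\Sigma^F$.
\end{defn}

In both cases $z^m\Lambda\subset L_m$. The functor $\Sigma$ is the Demazure variety
$\Sigma(\mu_1,\dots,\mu_N)$, in the form used in \cite[Theorem 6.4]{kreidl}, and
$\pi(L)$ is the completion of $z^{\lambda_n}L_N$. The \emph{standard chain}
\[
L^\lambda_m=\bigoplus_{i=1}^n z^{\min(\tl_i,m)}R[z]
\]
satisfies $F^*L^\lambda_m=L^\lambda_m$, so it is also a twisted chain.

\begin{lem}\label{lemTower}
The functors $\Sigma$ and $\Sigma^F$ are represented by iterated Grassmann bundles
over $k$; in particular they are smooth, projective and integral. The morphism
\[
\sigma:\Sigma^F\to\Sigma,\qquad (L_m)_m\mapsto\bigl((F^*)^{N-m}L_m\bigr)_m
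\]
is a universal homeomorphism, and is bijective on $K$-valued points.
\end{lem}

\begin{proof}
Suppose $L_0,\dots,L_{m-1}$ are given, and let $L'$ be $L_{m-1}$, respectively
$F^*L_{m-1}$. Every $R$-module between $zL'$ and $L'$ is stable under $z$. Hence to
choose $L_m$ is to choose a locally free quotient of rank $d_m$ of $L'/zL'$. The
latter is locally free of rank $n$ and compatible with base change, so each step is
a Grassmann bundle.

Applying $(F^*)^{N-m}$ to the $m$-th condition on a twisted chain $L$ gives the
$m$-th condition on the chain $\sigma(L)$. So $\sigma$ is a morphism of functors on
$k$-algebras. On $K$-valued points it has the inverse
$(L_m)_m\mapsto(F^{m-N}(L_m))_m$. Thus $\sigma$ is surjective and universally
injective. It is also proper, hence a universal homeomorphism.
\end{proof}

\subsection{The open orbit}

The group $\Sl_n(K[z]/z^m)$ acts on the lattices over $K$ which contain
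$z^m\Lambda$. In particular $\Sl_n(K[z]/z^N)$ acts on $\Sigma(K)$.

\begin{lem}\label{lemOrbit}
For $L\in\Sigma(K)$ the following are equivalent:
\begin{enumerate}
\item[(a)] $\pi(L)\in\mathcal{C}(\lambda)$;
\item[(b)] $L_m\subset L_N+z^m\Lambda$ for $1\leq m\leq N$;
\item[(c)] $L=gL^\lambda$ for some $g\in\Sl_n(K[z]/z^N)$.
\end{enumerate}
These conditions define a dense open subset $\Sigma^\circ\subset\Sigma$.
\end{lem}

\begin{proof}
By the elementary divisor theorem,
$L_N=g\diag(z^{\nu_1},\dots,z^{\nu_n})\Lambda$ with $g\in\Sl_n(K[z]/z^N)$ and
$N\geq\nu_1\geq\dots\geq\nu_n\geq0$. Condition (a) says that $\nu=\tl$. We always
have $L_N+z^m\Lambda\subset L_m$, and these two lattices have colengths
\[
\sum_i\min(\nu_i,m)\qquad\text{and}\qquad d_1+\dots+d_m=\sum_i\min(\tl_i,m).
\]
The numbers on the left determine $\nu$, since their successive differences are
$\#\{i\mid\nu_i\geq m\}$. So (a) and (b) are equivalent. If they hold, then
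$L_m=g(L^\lambda_N+z^m\Lambda)=gL^\lambda_m$, which is (c). Clearly (c) implies (a).

Finally, (b) asks that the maps of vector bundles
$L_N/z^N\Lambda\to L_m/z^m\Lambda$ on $\Sigma$ be surjective. This is an open
condition, and it holds at $L^\lambda$.
\end{proof}

\section{Twisted power series and lattice schemes}\label{secSeries}

\subsection{The variety $\D$}

The ring $R[[z]]^F$ of \emph{Frobenius-twisted power series} consists of the series
$a=\sum_{j\geq0}a_jz^j$ with $a_j\in R$. Addition is coefficientwise, and
\begin{equation}\label{eqnProduct}
(ab)_l=\sum_{i+j=l}a_i^{p^j}b_j^{p^i}.
\end{equation}
We write the points of $\Aff^{nN}$ as $x=\sum_{j<N}x_jz^j$ with
$x_j=(x_{1,j},\dots,x_{n,j})$. Dropping the terms with $l\geq N$ in
\eqref{eqnProduct} makes $\Aff^{nN}(R)$ an $R[[z]]^F$-module. The resulting action
of $\Sl_n(R[[z]]^F)$ preserves the grading $\deg x_{i,j}=p^j$ of the coordinate ring
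$A_R=R[x_{i,j}]$.

Let $h$ be the Hilbert function of $A_k/I(\lambda)$. We use the following case of a
theorem of Haiman and Sturmfels.

\begin{thm}[{\cite[Theorem 1.1]{hs}}]
There is a quasi-projective $k$-scheme $H$ whose $R$-valued points are the
homogeneous ideals $I\subset A_R$ such that $(A_R/I)_d$ is locally free of rank
$h(d)$ for every $d$.
\end{thm}

The group scheme $R\mapsto\Sl_n(R[[z]]^F)$ acts on $H$. By definition, $\D\subset H$
is the closure of the orbit of $I(\lambda)$, with its reduced structure.

\subsection{Untwisting the multiplication}

For $a\in R[[z]]^F$ and $0\leq m\leq N$ define the ordinary polynomial
\[
w_m(a)=\sum_{j<m}a_j^{p^{m-1-j}}z^j\in R[z].
\]
We apply $w_m$ entrywise to matrices and to points of $\Aff^{nN}$. Each coefficient
of $w_m(x)$ is an element of $A_R$ of degree $p^{m-1}$. Directly from the
definition, for $1\leq m\leq N$,
\begin{align}
w_m(x)&=F(w_{m-1}(x))+x_{m-1}z^{m-1},\label{eqnRec}\\
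w_N(x)&\equiv F^{N-m}(w_m(x))\pmod{z^m}.\label{eqnCong}
\end{align}

\begin{lem}\label{lemHom}
The map $w_m$ induces a ring homomorphism $R[[z]]^F\to R[z]/z^m$. The induced map
$w_N:\Sl_n(K[[z]]^F)\to\Sl_n(K[z]/z^N)$ is surjective.
\end{lem}

\begin{proof}
The map $w_m$ is additive and preserves $1$. For $l<m$, the coefficient of $z^l$ in
$w_m(ab)$ is
\[
\sum_{i+j=l}\bigl(a_i^{p^j}b_j^{p^i}\bigr)^{p^{m-1-l}}
=\sum_{i+j=l}a_i^{p^{m-1-i}}b_j^{p^{m-1-j}},
\]
which is its coefficient in $w_m(a)w_m(b)$. Since $K$ is perfect, $w_N$ maps onto
$K[z]/z^N$. The group $\Sl_n$ of this local ring is generated by elementary
matrices, and these lift.
\end{proof}

\section{The flatness lemma}\label{secFlat}

Let $L$ be a twisted chain over $R$. Denote by $P_m\simeq R^{nm}$ the module of
elements of $\Lambda$ of degree less than $m$ in $z$, and put $E_m=L_m\cap P_m$.
Then $L_m=E_m\oplus z^m\Lambda$, and $E_m$ is a direct summand of $P_m$ because
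$P_m/E_m=\Lambda/L_m$. The inclusion $L_m\subset F^*L_{m-1}$ gives
\begin{equation}\label{eqnIncl}
E_m\subset F^*E_{m-1}\oplus R^nz^{m-1}.
\end{equation}
We regard a direct summand $E\subset P_m$ also as a vector bundle over $\Spec R$,
with $S$-valued points $E\otimes_RS$. It is the closed subscheme of $\Aff^{nm}_R$ cut
out by the linear forms on $P_m$ which vanish on $E$.

\begin{defn}
For $0\leq m\leq N$ define the closed subscheme
\[
V_m=\{(x_0,\dots,x_{m-1}) \mid w_l(x)\in E_l\text{ for }1\leq l\leq m\}
\subset\Aff^{nm}_R .
\]
We put $V(L)=V_N$ and denote its ideal by $I(L)\subset A_R$.
\end{defn}

Thus $I(L)$ is generated by the polynomials $f\circ w_m$, homogeneous of degree
$p^{m-1}$, where $1\leq m\leq N$ and $f$ is a linear form on $P_m$ vanishing on
$E_m$. Finitely many of them suffice. The construction commutes with base change,
and $V(L)$ is a submodule scheme by lemma \ref{lemHom}.

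\begin{ex}\label{exStandard}
For the standard chain, the generators can be taken to be the
$x_{i,j}^{p^{m-1-j}}$ with $j<\min(\tl_i,m)$. All of them lie in $I(\lambda)$, and
those with $m=j+1$ are the generators of $I(\lambda)$. Hence
$I(L^\lambda)=I(\lambda)$.
\end{ex}

\begin{lem}\label{lemFlat}
For $0\leq m\leq N$, the morphism $w_m:V_m\to E_m$ is faithfully flat.
\end{lem}

We first draw the two consequences that will be used.

\begin{cor}\label{corFlat}
\leavevmode
\begin{enumerate}
\item Each graded piece of $A_R/I(L)$ is locally free of finite rank over $R$.
\item Let $1\leq m\leq N$ and let $f$ be a linear form on $P_m$. Then
$f\circ w_m\in I(L)$ if and only if $f$ vanishes on $E_m$.
\end{enumerate}
\end{cor}

\begin{proof}[Proof of corollary]
(1) The scheme $V(L)$ is flat over the vector bundle $E_N$, hence over $R$. So the
graded pieces of its coordinate ring are flat. They are also finitely presented,
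hence locally free.

(2) The polynomial $f\circ w_m$ has degree $p^{m-1}$. The variables $x_{i,j}$ with
$j\geq m$ have larger degree, and so do the generators of $I(L)$ which come from
$E_{m+1},\dots,E_N$. Therefore $f\circ w_m$ lies in $I(L)$ if and only if it lies in
the ideal of $V_m$, that is, if and only if the function $f|_{E_m}$ pulls back to
zero on $V_m$. By the lemma, $\ssh(E_m)\to\ssh(V_m)$ is faithfully flat, hence
injective.
\end{proof}

\begin{proof}[Proof of lemma]
For $m=0$ both schemes are $\Spec R$. Let $m\geq1$. By \eqref{eqnRec}, the
restriction of $w_m$ to $V_{m-1}\times\Aff^n$ is the composite
\begin{equation}\label{eqnComposite}
V_{m-1}\times\Aff^n\xrightarrow{\ w_{m-1}\times\id\ }E_{m-1}\times\Aff^n
\xrightarrow{\ F\times\id\ }F^*E_{m-1}\times\Aff^n ,
\end{equation}
where the factor $\Aff^n$ records the coefficient of $z^{m-1}$.

The first arrow is faithfully flat by induction. For the second, choose a basis
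$(e_i)$ of $E_{m-1}$, locally on $\Spec R$. Then $(F(e_i))$ is a basis of
$F^*E_{m-1}$, and $F(\sum t_ie_i)=\sum t_i^pF(e_i)$. So in these bases $F$ is the
map $(t_i)\mapsto(t_i^p)$ of affine space over $R$, which is faithfully flat.

By \eqref{eqnIncl}, $E_m$ is a closed subscheme of the target of
\eqref{eqnComposite}, and by definition $V_m$ is its scheme-theoretic preimage. Thus
$V_m\to E_m$ is a base change of the faithfully flat morphism \eqref{eqnComposite}.
\end{proof}

\section{The geometry of $\D$}\label{secGeometry}

\subsection{The identification with twisted chains}

\begin{thm}\label{thmIso}
The assignment $L\mapsto I(L)$ is an isomorphism $\iota:\Sigma^F\to\D$. It maps
$\sigma^{-1}(\Sigma^\circ)$ onto the orbit of $I(\lambda)$.
\end{thm}

\begin{proof}
Apply corollary \ref{corFlat}(1) to the universal twisted chain. We obtain a sheaf of
homogeneous ideals on $\Sigma^F$ whose quotient is locally free in each degree. The
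ranks are constant because $\Sigma^F$ is connected, and they are given by $h$ by
example \ref{exStandard}. So $L\mapsto I(L)$ defines a morphism
$\iota:\Sigma^F\to H$.

Over any $R$, corollary \ref{corFlat}(2) shows that $I(L)$ determines the linear forms
vanishing on each direct summand $E_m$, and hence determines $L$. So $\iota$ is a
monomorphism. It is proper, since $\Sigma^F$ is projective and $H$ is separated.
Therefore it is a closed immersion.

It remains to find its image. Let $g\in\Sl_n(K[[z]]^F)$, and let $L\in\Sigma^F(K)$ be
the point with $\sigma(L)=w_N(g)L^\lambda$. By \eqref{eqnCong} we have
$F^{N-m}(w_m(g)L^\lambda_m)=w_N(g)L^\lambda_m$, so that $L_m=w_m(g)L^\lambda_m$. By
lemma \ref{lemHom}, $w_m(gx)\equiv w_m(g)w_m(x)$ modulo $z^m$ for points $x$ with
values in any $K$-algebra. Hence
\[
V(L)=gV(L^\lambda)=gV(\lambda).
\]
As $g$ varies, $L$ runs through all $K$-valued points of $\sigma^{-1}(\Sigma^\circ)$,
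by lemmas \ref{lemHom} and \ref{lemOrbit}(c). So $\iota$ maps this dense open subset
of $\Sigma^F$ onto the orbit of $I(\lambda)$. Since $\Sigma^F$ is reduced, the closed
subscheme $\iota(\Sigma^F)$ is $\D$.
\end{proof}

\subsection{Infinitesimal structure}

\begin{cor}\label{corReduced}
For $L\in\Sigma^F(K)$, the scheme $V(L)$ is reduced if and only if
$\pi(\sigma(L))\in\mathcal{C}(\lambda)$.
\end{cor}

\begin{proof}
If $\pi(\sigma(L))\in\mathcal{C}(\lambda)$, then by theorem \ref{thmIso} the scheme
$V(L)$ is a translate of the affine space $V(\lambda)$, so it is reduced.

Conversely, let $V=V(L)$ be reduced, and let $f$ be a linear form on $P_m$ which
vanishes on $w_m(V(K))$. Then $f\circ w_m\in I(L)$ by the Nullstellensatz, so $f$
vanishes on $E_m$ by corollary \ref{corFlat}(2). Thus the vectors $w_m(x)$ with
$x\in V(K)$ span $E_m$, and the vectors $F^{N-m}(w_m(x))$ span $F^{N-m}(E_m)$. By
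\eqref{eqnCong} the latter are congruent modulo $z^m$ to $w_N(x)\in L_N$. Therefore
$F^{N-m}(L_m)\subset L_N+z^m\Lambda$ for all $m$. This is condition (b) of lemma
\ref{lemOrbit} for the chain $\sigma(L)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thmMain}]
Identify $\D$ with $\Sigma^F$ by theorem \ref{thmIso}. Then (1) and (2) are lemma
\ref{lemTower}, and (3) is corollary \ref{corReduced} for an algebraic closure $K$ of
$k$.
\end{proof}

\begin{rem}
The description of the fibers of $\pi\circ\sigma$ which accompanies the theorem in
\cite{kreidl} also follows. The map $w_N$ is injective on $\Aff^{nN}(K)$ and sends
$V(L)(K)$ onto $E_N$, by lemma \ref{lemFlat}. So two points of $\D(K)$ lie in the same
fiber exactly when their lattice schemes have the same support.

Over the big cell each fiber is a single point, by lemma \ref{lemOrbit}(b). Over the
boundary the fibers have positive dimension. Indeed, let $L\in\Sigma(K)$ violate (b).
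Then $L_m\neq L_{m+1}+zL_{m-1}$ for some $1\leq m<N$, since otherwise induction gives
$L_m=L_{m+1}+z^m\Lambda$ for all these $m$, and hence (b). For
$Q=L_{m-1}/L_{m+1}$ this means $\dim zQ<d_{m+1}$, so that
$\dim\ker(z|_Q)>d_m\geq d_{m+1}$. We may now replace $L_m/L_{m+1}$ by any subspace of
dimension $d_{m+1}$ between $zQ$ and $\ker(z|_Q)$ without changing $L_N$, and these
subspaces form a Grassmannian of positive dimension.
\end{rem}

\begin{ex}
Let $n=2$ and $\lambda=(1,-1)$, so that $N=2$ and $d_1=d_2=1$. The lattice
$L_1=\ell\oplus z\Lambda$ is given by a line $\ell\subset k^2$, and $L_1/zL_1$ is the
bundle $\ell\oplus k^2/\ell=\ssh(-1)\oplus\ssh(1)$ on $\mathbb{P}^1$. Its Frobenius
pullback is $\ssh(-p)\oplus\ssh(p)$. Hence
\[
\Sigma\simeq\mathbb{P}(\ssh\oplus\ssh(-2)),\qquad
\D\simeq\mathbb{P}(\ssh\oplus\ssh(-2p)),
\]
which agrees with the computation by charts in \cite[Example 6.6]{kreidl}.
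\end{ex}

\begin{ex}\label{exImperfect}
Suppose $t\in k$ is not a $p$-th power. Let $n=4$ and $\lambda=(1,1,-1,-1)$, so that
$N=2$ and $d_1=d_2=2$. Writing $v_{i,j}$ for the coefficients of $v\in\Lambda$,
consider the twisted chain
\[
L_1=\{v\mid v_{1,0}=v_{2,0}=0\},\qquad
L_2=\{v\in L_1\mid v_{1,1}=0,\ v_{3,0}=tv_{4,0}\}.
\]
It gives the $k$-valued point
$I(L)=\langle x_{1,0},\,x_{2,0},\,x_{1,1},\,x_{3,0}^p-tx_{4,0}^p\rangle$ of $\D$. This
ideal is prime, but it is not radical over $k(t^{1/p})$. So $V(L)$ is reduced, and yet
by theorem \ref{thmMain}(3) it lies over the boundary of the big cell.
\end{ex}

\begin{thebibliography}{EGA}

\bibitem[BS17]{bs} B. Bhatt and P. Scholze, \emph{Projectivity of the Witt vector
affine Grassmannian}, Invent. Math. \textbf{209} (2017), 329--423.

\bibitem[CL25]{cl} R. Cass and J. Louren\c{c}o, \emph{Mod $p$ sheaves on Witt flags},
arXiv:2503.01796.

\bibitem[EGA]{ega} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique
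IV, quatri\`eme partie}, Publ. Math. IH\'ES \textbf{32} (1967).

\bibitem[HL93]{hl} W. Haboush and N. Lauritzen, \emph{Varieties of unseparated flags},
Contemp. Math. \textbf{153} (1993), 35--57.

\bibitem[HS04]{hs} M. Haiman and B. Sturmfels, \emph{Multigraded Hilbert schemes},
J. Algebraic Geom. \textbf{13} (2004), 725--769.

\bibitem[Kr10]{kreidl} M. Kreidl, \emph{Demazure resolutions as varieties of lattices
with infinitesimal structure}, J. Algebra \textbf{324} (2010). Numbering as in
arXiv:0907.3855.

\bibitem[Kr14]{kreidl2} M. Kreidl, \emph{On $p$-adic lattices and Grassmannians},
Math. Z. \textbf{276} (2014), arXiv:1010.0349.

\bibitem[Zh17]{zhu} X. Zhu, \emph{Affine Grassmannians and the geometric Satake in
mixed characteristic}, Ann. of Math. (2) \textbf{185} (2017), 403--492.

\end{thebibliography}
\end{document}
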